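# Global stability of second-order modified Patankar–Runge–Kutta schemes: a proof for α = 1 and counterexamples for all α in [1/2, 1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability theorem of Izgin, Kopecz and Meister shows that MPRK22(α), applied to a positive conservative linear system, is stable and convergent for initial data close enough to a positive steady state. It was later conjectured that the closeness assumption can be dropped for all α ≥ 1/2. We prove this for the original scheme α = 1, in every dimension and for every step size, with explicit constants. We disprove it for every α ∈ [1/2, 1). For two components we determine the exact range of α in which it holds.

## 1. Known and new results

Consider

$$y'=Ay,\qquad y(0)=y^0>0,\qquad a_{ij}\ge0\ (i\ne j),\qquad \mathbf 1^TA=0, \tag{1}$$

with $A\in\mathbb R^{N\times N}$, and let $y^*=\lim_{t\to\infty}e^{tA}y^0$. Products, quotients and functions of vectors are taken componentwise. For $\alpha\ge\frac12$ put

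$$\beta=1/\alpha,\quad \gamma=\beta-1,\quad c=1-\beta/2,\quad \ell(s)=1-c+cs,\quad \tau(s)=s^\gamma\ell(s).$$

One step $y\mapsto y^+$ of MPRK22(α) [2, 3] with step size $h>0$ is

$$\tilde y=y+\alpha hA\tilde y,\qquad y^+=y+hA\bigl(\tau(y/\tilde y)\,y^+\bigr); \tag{2}$$

see [1, Section 3]. The scheme is second order, and it preserves positivity and all linear invariants. The case α = 1 is the scheme of Burchard, Deleersnijder and Meister [2].

### Previous results

The main theorem of Izgin, Kopecz and Meister [1, Theorem 2.9] concerns a $C^{1,1}$ map whose fixed points locally contain a $k$-dimensional subspace. If the other $N-k$ eigenvalues of the Jacobian lie in the open unit disc, the fixed point is Lyapunov stable. If the map also preserves the linear invariants, sufficiently close orbits with the same invariants converge to it. This gives local stability and local convergence of (2) when $y^*>0$ [1, Corollaries 3.3 and 3.4], extending the case $N=2$ in [4]. The neighbourhood is unspecified and may depend on $A$ and $h$.

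The theorem has since been applied to many other schemes [5–8], always with local conclusions. Oscillations and problems with nearly vanishing components were studied in [9].

Izgin, Kopecz, Meister and Schilling [10] showed numerically that stability can be merely local when some Runge–Kutta coefficients are negative. They conjectured that it is global when the coefficients are nonnegative, which for (2) means $\alpha\ge\frac12$. To my knowledge, this had not been proved or disproved for any such α.

### New results

For $\pi>0$ write $\|y\|_\pi^2=\sum_i y_i^2/\pi_i$.

**Theorem 1.** Let α = 1. For every system (1), every $h>0$ and every $y^0>0$, the following hold.

**(a)** For every positive steady state π and all $n$,
$$\|y^n-\pi\|_\pi^2\le\tfrac54\|y^0-\pi\|_\pi^2 .$$

**(b)** Suppose $y^*>0$ and $A\neq0$. Put $\hat A=\operatorname{diag}(y^*)^{-1/2}A\operatorname{diag}(y^*)^{1/2}$, and let λ be the smallest positive eigenvalue of $-\frac12(\hat A+\hat A^T)$. Then
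$$\|y^n-y^*\|_{y^*}^2\le\frac54\Bigl(1-\frac{h\lambda}{7+1070\,h\lambda}\Bigr)^n\|y^0-y^*\|_{y^*}^2 .$$

**(c)** The iterates converge to $y^*$, even if $y^*$ has zero components.

Parts (a) and (b) make both conclusions of [1] global and quantitative for this scheme. The constants do not depend on the dimension, and the rate depends only on $h\lambda$. Part (c) includes steady states to which [1] does not apply.

**Theorem 2.** For every $\alpha\in[\frac12,1)$ and every $h>0$ there is an irreducible system (1) for which (2) has a positive, nonconstant periodic orbit.

So the conjecture of [10] is false, and α = 1 is the smallest parameter $\alpha\ge\frac12$ for which the conclusions of [1] hold globally.

**Theorem 3.** Let $\alpha\ge\frac12$. Convergence $y^n\to y^*$ holds for all irreducible $2\times2$ systems (1), all $h>0$ and all $y^0>0$ if and only if
$$\alpha=\tfrac12\qquad\text{or}\qquad\alpha\ge\tfrac{\sqrt5-1}2 .$$

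**Proposition 4.** If α > 1 and $A$ is irreducible, there is $h_0=h_0(\alpha,A)$ such that $y^n\to y^*$ for all $h\ge h_0$ and all $y^0>0$.

The case α > 1, $N\ge3$ with arbitrary $h$ is not settled here.

## 2. Normalisation

Let π be a positive steady state and put $L=h\operatorname{diag}(\pi)^{-1}A\operatorname{diag}(\pi)$. Then $L_{ij}\ge0$ for $i\ne j$, $L\mathbf 1=0$ and $\pi^TL=0$. Write

$$\langle f\rangle=\sum_i\pi_if_i,\qquad \|f\|^2=\langle f^2\rangle,\qquad \mathcal E(f)=-\langle fLf\rangle=\tfrac12\sum_{i\ne j}\pi_iL_{ij}(f_j-f_i)^2 .$$

With $x=y/\pi$, $u=\tilde y/\pi$ and $z=y^+/\pi$, the scheme becomes

$$\alpha Lu=u-x,\qquad Lv=z-x,\qquad v=\tau(x/u)\,z. \tag{3}$$

We use the standard convexity inequality for Markov generators. If $G$ is convex and $C^1$ on $(0,\infty)^m$, and $U=(U^1,\dots,U^m)$ consists of positive vectors, then

$$\sum_k\langle\partial_kG(U)\,LU^k\rangle\le\langle L\,G(U)\rangle=0. \tag{4}$$

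This follows from $\nabla G(U_i)\cdot(U_j-U_i)\le G(U_j)-G(U_i)$.

## 3. Proof of Theorem 1

Let α = 1, and let $t=(I-L)^{-1}z$ be the internal stage of the *next* step. Then

$$Lu=u-x,\qquad Lv=z-x,\qquad Lt=t-z,\qquad v=\frac{z(x+u)}{2u}. \tag{5}$$

Our Lyapunov function is

$$W(x)=4\|x-1\|^2+\langle\psi(x,u)\rangle,\qquad \psi(x,u)=\frac{(u-x)_+^3}{u},\qquad u=(I-L)^{-1}x .$$

We apply (4) to the following sum of convex $C^1$ functions:

$$G(u,v,t)=4v^2+4(u-v)^2+\frac{16}3\frac{(v-u)_+^3}{u}+\frac12(u-2v)_+^2+16(t-3u+2v)_+^2 .$$

The first two terms give an energy estimate for the linearised scheme, in the spirit of algebraic stability for Runge–Kutta methods. The other terms and ψ control the nonlinearity.

### 3.1 A pointwise inequality

**Lemma 5.** Let $x,u,z,t$ be positive numbers and $v=z(x+u)/(2u)$. Then

$$R:=G_u\,(u-x)+G_v\,(z-x)+G_t\,(t-z)+4x^2+\psi(x,u)-4z^2-\psi(z,t)$$

satisfies $R\ge\frac1{40}\bigl(|z-u|-\frac12|u-x|\bigr)_+^2$.

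*Proof.* By homogeneity take $u=1$. Put

$$s=x,\qquad p=1-s,\qquad e=z-1,\qquad j=t-3+2v,\qquad k=(v-1)_+=\tfrac12\bigl((1+s)e-p\bigr)_+ .$$

Then $t-z=p-(2+s)e+j$. Differentiating $G$ gives

$$R=(4+8s)e^2-4ep^2+p_+^3+T_1+T_2+32j_+(j-se)-\Psi(t-z), \tag{6}$$

where

$$T_1=\tfrac{16}3k^2(3e-kp),\qquad T_2=\bigl(1-z(1+s)\bigr)_+(1+s-2z),\qquad \Psi(a)=\frac{a_+^3}{z+a_+}.$$

The function Ψ is nondecreasing and $0\le\Psi''\le2$. For $a\ge0$ and $b=z+a$,

$$\Psi'(a)=2b-3z+\frac{z^3}{b^2}=\frac{a^2(3z+2a)}{b^2}\le\min\Bigl(2a,\frac{3a^2}b\Bigr). \tag{7}$$

Hence, for all real $a$ and $i$,

$$\Psi(a+i)-32i_+^2\le\Psi(a)+\Psi'(a)i_+-31i_+^2\le\tilde\Psi(a):=\Psi(a)+\frac{\Psi'(a)^2}{124}. \tag{8}$$

**Case 1: $e\ge0$.** Here $T_2=0$. With $i=j-se$ we have $t-z=p-2e+i$ and $32j_+(j-se)\ge32i_+^2-8s^2e^2$. Since $z\ge1$, (7) gives $\tilde\Psi(a)\le a_+^3$. By (6) and (8),

$$R\ge(4+8sp)e^2-4ep^2+p_+^3-(p-2e)_+^3+T_1 .$$

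If $s\ge1$, then $T_1\ge4e\bigl((1+s)e+|p|\bigr)^2\ge4ep^2+8(s^2-1)e^2$. Thus $R\ge(8s-4)e^2\ge4e^2$.

If $s\le1$, then $k\le e$, so $T_1\ge0$ and

$$R\ge4se^2+p(p-2e)^2-(p-2e)_+^3 .$$

This is nonnegative if $2e\le p$, and at least $(2e-p)^2$ otherwise.

**Case 2: $e<0$.** Put $f=1-z\in(0,1)$ and $a=pz+3f$. Then $t-z=a+j$ and $j_+(j-se)\ge j_+^2$, so

$$R\ge(4+8s)f^2+4fp^2+p_+^3+T_1+T_2-\tilde\Psi(a).$$

It suffices to show $R\ge f^2/40$.

If $s\ge1$, then $2k\le|p|$, so $T_1\ge-4fp^2$. Also $T_2\ge0$ and $\tilde\Psi(a)\le\frac{32}{31}(3f)^2<10f^2$. Thus $R\ge2f^2$.

Now let $s\le1$. Then $T_1=0$ and $T_2=X_+Y$, where $X=f-sz$ and $Y=(1+s)f-pz$. Put $b=z+a=(1+p)z+3f$.

The function $2b-3z+z^3/b^2$ is convex and homogeneous of degree one in $(z,b)$, so it is subadditive. Writing $(z,b)=z(1,1+p)+f(0,3)$ gives

$$\Psi'(a)\le3\omega,\qquad \omega=\frac{p^2z}{1+p}+2f .$$

Using $z+f=1$, we obtain

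$$R\ge p^3z^2+(4p^2+2p^3)zf+(12-8p+4p^2+p^3)f^2+X_+Y-\frac{a^3}b-\frac9{124}\omega^2. \tag{9}$$

*Subcase $z\le f$.* Here $X\ge0$ and $\omega\le\frac52f$, so $\frac9{124}\omega^2\le\frac12f^2$. Also $a^3/b\le a^2-az+z^2$. Expanding (9),

$$R\ge\bigl(\tfrac12-2s+7s^2-s^3\bigr)f^2+(2-8s+9s^2-2s^3)zf-s(1-ps)z^2 .$$

The middle coefficient equals $2(2s-1)^2-s^2(2s-1)$, which is at least $-s^4/8$. Hence

$$R\ge\bigl(\tfrac12-3s+6s^2-\tfrac18s^4\bigr)f^2=\Bigl(6\bigl(s-\tfrac14\bigr)^2+\tfrac18(1-s^4)\Bigr)f^2\ge\tfrac1{10}f^2 .$$

For the last step, use the second summand if $s\le\frac12$ and the first otherwise.

*Subcase $f\le z$.* Here $X_+\le pf$ and $Y\ge p(f-z)$, so $X_+Y\ge p^2f(f-z)$. Moreover

$$b\omega^2\le p^4z^3+5p^2z^2f+(4+10p)zf^2+12f^3 .$$

Multiply (9) by $b$, use $\frac9{124}<\frac1{12}$, and bound each coefficient from below. This gives

$$bR\ge\tfrac{11}{12}p^4z^3-p^2\bigl(\tfrac{13}2-8p\bigr)z^2f+\bigl(\tfrac{35}3-24p+6p^2+12p^3\bigr)zf^2+(8-24p+15p^2+3p^3)f^3 .$$

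The last coefficient is $2(2-3p)^2-3p^2(1-p)$, so the last term is at least $-3p^2(1-p)zf^2$. By completing the square, the first two terms together are at least $-\frac3{11}(\frac{13}2-8p)^2zf^2$. Therefore

$$bR\ge\Bigl(\tfrac{19}{132}+\tfrac{3p}{11}(16-53p+55p^2)\Bigr)zf^2\ge\tfrac{19}{132}zf^2,$$

because $53^2<4\cdot16\cdot55$. Since $b\le5z$, we get $R\ge\frac{19}{660}f^2\ge f^2/40$. ∎

### 3.2 Parts (a) and (b)

Sum Lemma 5 over the components with weights $\pi_i$, and use (5) and $\langle z\rangle=\langle x\rangle$. In $\langle G_uLu+G_vLv+G_tLt\rangle$, the first two terms of $G$ contribute

$$-8\mathcal E(v)-8\mathcal E(u-v)\le-4\mathcal E(u).$$

The others contribute at most zero by (4). With $r=(|z-u|-\frac12|u-x|)_+$, we obtain

$$\Delta:=W(x)-W(z)\ge4\mathcal E(u)+\tfrac1{40}\|r\|^2. \tag{10}$$

Next, $\|x-1\|^2=\|u-1\|^2+\|x-u\|^2+2\mathcal E(u)$ and $0\le\psi(x,u)\le(u-x)^2$. Thus

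$$\|x-u\|\le\|x-1\|,\qquad 4\|x-1\|^2\le W(x)\le5\|x-1\|^2. \tag{11}$$

Since $\|x-1\|=\|y-\pi\|_\pi$, part (a) follows.

For (b) take $\pi=y^*$. Both the differential equation and the scheme change $y$ by elements of $\operatorname{im}A$. So $x-1$ and $u-1$ lie in $\operatorname{im}L$.

If $\mathcal E(g)=0$, then $g_i=g_j$ whenever $L_{ij}>0$, and so $g$ is orthogonal to $\operatorname{im}L$. Hence $\mathcal E(u)\ge\mu\|u-1\|^2$ with $\mu=h\lambda$. By (10), (11) and Cauchy–Schwarz,

$$\|z-1\|\le\|u-1\|+\|r\|+\tfrac12\|x-1\|\le\sqrt{\bigl(40+\tfrac1{4\mu}\bigr)\Delta}+\tfrac12\|x-1\| .$$

Therefore $W(x)-\Delta=W(z)\le(400+\frac5{2\mu})\Delta+\frac58W(x)$, that is,

$$\Delta\ge\frac{3\mu}{20+3208\mu}W(x)\ge\frac{\mu}{7+1070\mu}W(x).$$

Together with (11) this proves (b).

### 3.3 Part (c)

Split the indices into the transient set $T$ and the union $C$ of the closed irreducible classes of the Markov generator $A$. Then $A_{TC}=0$, $y_C^*>0$, $y^*_T=0$, and $m^T:=-\mathbf 1^TA_{TT}^{-1}>0$. Since $\tau\ge\frac12$,

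$$m^T(y_T^+-y_T)=-h\mathbf 1^T(\tau y^+)_T\le-\tfrac h2\mathbf 1^Ty_T^+ .$$

So $y_T$, $(\tau y^+)_T$ and $\tilde y_T$ are $O(\vartheta^n)$ at step $n$, for some $\vartheta<1$. Normalise on $C$ with $\pi=y_C^*$ and the matrix $A_{CC}$. The first three equations in (5) then hold up to errors $O(\vartheta^n)$.

We claim that $\nabla G$ is bounded along the orbit. The M-matrix $B=\operatorname{diag}(1/\tau)-hA$ has a nonnegative inverse. With $s=y/\tilde y$,

$$B(\tau y^+)=y,\qquad B\tilde y=\frac{1+s^2}{1+s}\,\tilde y\ge\frac y2 .$$

Thus $v\le2u$. Since $u$ and $t$ are bounded by conservation, the claim follows.

The proof of (10), with $W_n$ evaluated at the actual stage $u^n$, now gives

$$W_{n+1}\le W_n-4\mathcal E(u^n)+O(\vartheta^n).$$

Hence $\mathcal E(u^n)\to0$. It follows that $Lu^n\to0$, then $x^n-u^n\to0$, and finally $Ay^n\to0$. The eigenvalue 0 of $A$ is semisimple, so $A$ is invertible on $\operatorname{im}A$. As $y^n-y^*\in\operatorname{im}A$, we conclude that $y^n\to y^*$. ∎

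## 4. Proofs of Theorem 3 and Proposition 4

We repeatedly use

$$\frac{s\tau'(s)}{\tau(s)}=\gamma+\frac{cs}{\ell(s)}\in[\beta-1,\beta]. \tag{12}$$

Note that $\alpha\ge(\sqrt5-1)/2$ is equivalent to $\beta\gamma\le1$.

### 4.1 Period two for $\frac12<\alpha<\frac{\sqrt5-1}2$

Here $c>0$ and $\beta\gamma>1$. Take $hA=\begin{pmatrix}-a&1\\a&-1\end{pmatrix}$ and $y=(\eta,1-\eta)$. With $\tau_i=\tau(y_i/\tilde y_i)$,

$$\tilde y_1=\frac{\eta+\alpha}{1+\alpha+\alpha a},\qquad \eta^+=\frac{\eta+\tau_2}{1+a\tau_1+\tau_2}.$$

Let $a\to\infty$. Uniformly for $\eta\in[\frac14,\frac34]$, we have $\tau_1\asymp a^\beta$ and $\tau_2\asymp1$, so $\eta^+\asymp a^{-1-\beta}$.

In the next step $y_1/\tilde y_1\asymp a^{-\beta}$. Thus $a\tau_1\asymp a^{1-\beta\gamma}\to0$ and $\tau_2\to1$, which gives $\eta^{++}\to\frac12$.

For large $a$, the second iterate therefore maps $[\frac14,\frac34]$ into itself and has a fixed point there. Since $\eta^+<\frac14$, this point has period two.

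### 4.2 Convergence for the other parameters

Use (3) with $N=2$ and $\pi=y^*$, and put $s=x/u$. Suppose $x_1>1>x_2$. The vector $u-1$ is $x-1$ times a factor in $(0,1)$. So $u_2<1<u_1$ and $x_2<s_2<1<s_1<x_1$.

If $v_1\le v_2$, then $z_1\ge x_1$ and $z_2\le x_2$. Since $s\tau(s)$ is increasing and equals 1 at 1, this would give

$$v_1\ge u_1s_1\tau(s_1)>1>u_2s_2\tau(s_2)\ge v_2,$$

a contradiction. Thus $v_1>v_2$, and

$$\frac{z_1}{z_2}<\frac{x_1}{x_2},\qquad \frac{z_2}{z_1}<\frac{\tau(s_1)}{\tau(s_2)}. \tag{13}$$

The same holds with the indices exchanged when $x_2>1>x_1$.

It suffices to find a continuous function of $x_1/x_2\in(0,\infty)$ that has compact sublevel sets and strictly decreases along orbits away from equilibrium.

If $\alpha\ge1$ or $\alpha=\frac12$, the quantity (12) lies in $[-1,1]$. By (13), $|\log(x_1/x_2)|$ is such a function.

It remains to treat $\gamma>0$ with $\beta\gamma\le1$. Label the components so that $\pi_1\le\pi_2$. Now τ is increasing, and $\tau(Rw)/\tau(w)$ is nondecreasing in $w$ for $R\ge1$. So (13) gives:

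- If $x_1>x_2$, then $z_2/z_1<\tau(x_1)/\tau(x_2)\le\tau(x_1/x_2)$, because $x_2<1$.
- If $x_2>x_1$, then $x_1+x_2\le2$, and so $z_1/z_2<\tau(x_2)/\tau(x_1)\le\chi(x_2/x_1)$.

Here
$$\chi(R)=R^\gamma\,\frac{1+c\delta}{1-c\delta},\qquad \delta=\frac{R-1}{R+1}.$$

We claim that $\chi(\tau(R))\le R$ for $R\ge1$. Put $m=(1-c)/c$. Convexity of artanh on $[0,1)$ and the bound $\delta<1$ give

$$\chi(R)\le\min\bigl(R^{\beta/2},\,(1+2/m)R^\gamma\bigr).$$

If $\beta\le\frac43$, the claim follows from $\tau(R)\le R^\beta$. Otherwise $m>2$, and there are two ranges of $R$.

- For $R\le m^2$ we have $\ell(R)\le\sqrt R$. So $\chi(\tau(R))\le R^{\beta\gamma/2+\beta/4}\le R$.
- For $R\ge m^2$ we have $\ell(R)\le R/m$. So $\chi(\tau(R))/R\le(1+2/m)m^{-\kappa}$, where $\kappa=2-2\beta\gamma+\gamma$. If $\gamma\le\frac12$, then $\kappa\ge1$. If $\gamma\ge\frac12$, then $\kappa\ge\frac12$ and $m\ge3$. In both cases the bound is at most 1.

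This proves the claim. The function equal to $\tau(x_1/x_2)$ for $x_1\ge x_2$, and to $x_2/x_1$ otherwise, therefore has the required properties. Theorem 3 follows. ∎

### 4.3 Proof of Proposition 4

By homogeneity assume $\mathbf 1^Ty^0=1$, and take $\pi=y^*$. Let $d(f)=\log(\max f/\min f)$, which is Hilbert's projective distance from $\mathbf 1$. Constants depend only on α and $A$.

The vectors $x$ and $z$ are bounded, and $\|x-1\|_\infty\le Cd(x)$, and likewise for $z$. Irreducibility and (3) give

$$\max u-\min u\le \frac Ch\|x-1\|_\infty,\qquad \max v-\min v\le \frac Ch\|z-x\|_\infty .$$

Also $\langle u\rangle=1$ and $\langle v\rangle\ge\min\tau>0$. For large $h$, both $u$ and $v$ are therefore bounded below, and $d(u)+d(v)\le C(d(x)+d(z))/h$. By (12),

$$d(z)\le d(v)+\max(\beta,1-\beta)\bigl(d(x)+d(u)\bigr).$$

Since $0<\beta<1$, the distance $d$ decreases geometrically when $h$ is large. ∎

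## 5. Proof of Theorem 2

By §4.1 it remains to treat two cases: $\gamma>0$ with $\beta\gamma\le1$, and $\gamma=1$. Rescaling $A$, we take $h=1$. The letters $a,f,p,q,s,t$ are redefined in this section.

The mechanism is that $\tau(0+)=0$, so a nearly empty component releases almost nothing during one step. We use this to keep a pulse travelling around a directed cycle. The orbit is obtained from Brouwer's theorem.

### 5.1 The cycle

Call the components cells. A cell with content $y$ and rate $k$ feeds only the next cell. If it receives the amounts $a$ and $f$ in the two stages of (2), it passes on $a'$ and $f'$, where

$$a'=\frac{\alpha k(y+a)}{1+\alpha k},\qquad s=\frac{\alpha ky}{a'},\qquad y^+=\frac{y+f}{1+k\tau(s)},\qquad f'=k\tau(s)y^+. \tag{14}$$

The cycle has $P$ identical blocks. Each consists of one slow cell of rate $K=\frac43$, followed by $M$ fast cells of rate Λ. Put $S=1+\alpha K$ and $\rho=\alpha K/S$.

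We seek a $P$-periodic sequence of block states such that block $i$ is in state $n-i$ at time $n$. In state $n$:

- the slow cell has content $p_n$, ratio $s_n$ and outputs $a_n,f_n$;
- fast cell $j$ has content $q_n^j$, ratio $s_n^j$ and outputs $a_n^j,f_n^j$.

Put $Q_n=\sum_jq_n^j$, so that $Q_{n+1}=Q_n+f_n-f_n^M$. A slow cell in state $n$ receives $a^M_{n+1}$ and $f^M_{n+1}$. Its equations (14) therefore hold if, for all $n$,

$$a_n=\rho(p_n+a^M_{n+1}),\quad s_n=\frac{\alpha Kp_n}{a_n},\quad f_n=K\tau(s_n)p_{n+1},\quad p_n+Q_{n+1}=1+f_n. \tag{15}$$

Indeed, the last equation at $n$ and at $n+1$ gives $p_{n+1}=p_n+f^M_{n+1}-f_n$.

If $\gamma<1$, choose $M$ so large that $\sigma=(1-\gamma)/(M-1)$ satisfies $\beta\sigma<\gamma^2$. If $\gamma=1$, take $M=1$ and $\sigma=\frac14$. Consider the box of parameters

$$H\in[H_-,H_+],\qquad \theta_n,\eta_n\in[0.99,1.01]\ \ (0\le n<P),\qquad \zeta_j\in\bigl[1/\log H_-,\ \log H_-\bigr]\ \ (1\le j\le M),$$

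and set $\Lambda=H^{\gamma-\sigma}$. We choose $H_-$ large, then $P$, then $H_+$.

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on α. The symbol $o(1)$ refers to $H_-\to\infty$, uniformly in everything else. We write $X\approx H^e$ for $X=H^{e+o(1)}$.

### 5.2 The slow cell

Set $a_P=H$ and $p_{P-1}=\theta_{P-1}$. Solve backwards in $n$:

$$a_n=\rho(p_n+\eta_na_{n+1}),\qquad s_n=\alpha Kp_n/a_n\qquad(n\le P-1),$$
$$p_n=\theta_n(1+f_n),\qquad f_n=K\tau(s_n)p_{n+1}\qquad(n\le P-2).$$

Finally put $f_{P-1}=K\tau(s_{P-1})p_0$. We have $s_n<S$ and

$$(S-s_n)a_n=\alpha K\eta_na_{n+1}. \tag{16}$$

Each backward step has a unique positive solution, which depends continuously on the parameters. To see this, note that $d\log\tau(s_n)/d\log p_n$ equals (12) times $1-s_n/S$. It is at most $\beta/2\le1$ when $s_n\le1$, and at most $\beta\rho<1$ when $s_n\ge1$. So $\theta_n(1+f_n)/p_n$ decreases strictly from ∞ to 0 as $p_n$ increases.

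For $n\le P-2$,

$$s_{n+1}\ge\tfrac45\quad\Longrightarrow\quad s_n>1\ \text{ and }\ p_n\ge1.3\,p_{n+1}. \tag{17}$$

Indeed, if $s_n\le1$, then $\tau(s_n)\ge s_n$, and (16) gives $a_n\le\eta_na_{n+1}$. This would imply $s_n\ge(\theta_nK/\eta_n)s_ns_{n+1}>s_n$. So $s_n>1$, and then $p_n\ge\theta_nKp_{n+1}$.

Since $s_{P-1}\asymp1/H$, there is an index $n_*\le P-1$ such that $s_n<\frac45$ exactly when $n\ge n_*$. For $n_*\le n\le P-1$ we have

$$a_{n+1}\ge1.1\,a_n,\qquad p_n\asymp1,\qquad s_n\asymp1/a_n. \tag{18}$$

The first bound follows from (16). For the second, $p_n\ge0.99$ always. Fix a large constant $A_0$. On the final range of indices where $a_n\ge A_0$, the bound $p_{n+1}\le2$ gives $p_n\le1.01+C(p_n/A_0)^\gamma$, and hence $p_n\le2$. For the other $n\ge n_*$ we have $p_n\lesssim a_n<A_0$. The third bound follows from the second.

The recursion, together with (17) and (18), also gives for $0\le n\le P-2$

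$$p_n\asymp p_{n+1},\qquad a_n\asymp a_{n+1},\qquad s_n\asymp s_{n+1},\qquad f_n\asymp s_n^\gamma p_n. \tag{19}$$

By (18), $P-n_*\lesssim\log H$. By (17), $a_0\gtrsim1.3^{n_*}$. Hence

$$a_0\le H\quad\Longrightarrow\quad P\lesssim\log H. \tag{20}$$

Given $H_-$, choose $P$ so large that $a_0>H$ whenever $H=H_-$. For this $P$, the $p_n$ are bounded independently of $H$, so $a_0\le(1.01\rho)^PH+C_P$. Choose $H_+>H_-$ so large that $a_0<H$ whenever $H=H_+$.

### 5.3 The fast cells

Start the chain of fast cells at time $-1$ with $q^j_{-1}=\zeta_j/\Lambda$. Evolve it by (14) with inputs $(a_n,f_n)$ for $-1\le n\le P-1$, where $(a_{-1},f_{-1}):=(a_{P-1},f_{P-1})$. By (14),

$$(1-O(1/\Lambda))\,a_n\le a_n^j\le a_n+Q_n,\qquad f_n-Q_{n+1}\le f_n^j\le f_n+Q_n. \tag{21}$$

**Lemma 6.** If $a_0=H$, then

$$Q_{-1}+f^M_{-1}=o(1),\qquad Q_n=o(p_n)\ \ (0\le n<P),\qquad \Lambda q^j_{P-1}\asymp1 .$$

*Proof.* Since $a_0=a_P$, (18) forces $n_*\ge1$. Thus $s_n\asymp1$ for $0\le n\le n_*$, and $p_0\asymp H$. Define

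$$\xi_n^j=\frac{\Lambda q_n^j}{Kp_n},\qquad \xi_n=\max_j\xi_n^j,\qquad \Lambda_n=\Lambda s_n^\gamma .$$

For $0\le n\le P-2$,

$$s_n^j=\xi_n^js_n\frac{a_n}{a_n^j},\qquad \xi_{n+1}^j=\frac{f_n^j}{f_n}\,\frac{\tau(s_n)}{\tau(s_n^j)},\qquad \frac{Q_n}{f_n}\lesssim\frac{\xi_n}{\Lambda_n}. \tag{22}$$

**Step 1: time −1.** We have $a_{-1}\asymp H$, $f_{-1}\asymp H^{1-\gamma}$ and $\Lambda\tau(s^j_{-1})\approx H^{-\sigma}$. Since $(M-1)\sigma=1-\gamma$, induction on $j$ gives

$$q_0^j\approx H^{1-\gamma-(j-1)\sigma},\qquad \xi_0^j\approx H^{-j\sigma},\qquad f^M_{-1}\approx H^{-\sigma}.$$

As $Q_{-1}\approx H^{\sigma-\gamma}$, this proves the first assertion.

The numbers $\Lambda_n$ are of order Λ for $n\le n_*$, and of order $H^{-\sigma}$ at $n=P-1$. Let $n_1$ be the first index with $\Lambda_{n_1}<\Lambda_*$, where the constant $\Lambda_*\ge1$ is chosen below. Then $n_*<n_1\le P-1$ and $\Lambda_{n_1}\asymp\Lambda_*$. Steps 2a and 2b prove

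$$\xi_n=o(\Lambda)\quad(0\le n\le n_1),\qquad \xi^j_{n_1}\asymp1. \tag{23}$$

**Step 2a: the case $\beta\gamma\le1$.** By Step 1, (21) and (22), $\xi_1\le H^{\gamma M\sigma+o(1)}$. The choice of σ gives $\gamma M\sigma<\gamma-\sigma$. Fix $b$ strictly between these two numbers and put $B=H^b$. Then $\xi_0,\xi_1\le B=o(\Lambda)$.

Suppose that $n+2\le n_1$, and that $\xi_n/\Lambda_n$ and $\xi_{n+1}/\Lambda_{n+1}$ are at most a small constant ε. Put $t_n=s_n\xi_n$. By (21) and (22),

$$\xi^j_{n+1}\ge(1-O(\varepsilon))\frac{\tau(s_n)}{\tau(t_n)},\qquad \xi^j_{n+2}\le(1+O(\varepsilon))\frac{\tau(s_{n+1})}{\tau(s_{n+1}\xi^j_{n+1})}.$$

Since $\tau(w)\ge w^\gamma/(2\alpha)$, these combine to give

$$\xi_{n+2}\le(1+O(\varepsilon))\,2\alpha\,\ell(s_{n+1})\Bigl(\frac{\tau(t_n)}{\tau(s_n)}\Bigr)^\gamma. \tag{24}$$

If $n\le n_*-2$, then $s_n>1$ by (17), so

$$t_{n+2}\le(1+O(\varepsilon))\,2\alpha S\ell(S)\,\tau(t_n)^\gamma .$$

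The limit of $2\alpha S\ell(S)\tau(t)^\gamma/t$ as $t\to\infty$ is 0 if $\beta\gamma<1$. If $\beta\gamma=1$, then $\alpha=\gamma=\frac{\sqrt5-1}2$, $S\ell(S)=\frac{19}9$ and $c^\gamma<0.191^{3/5}<\frac38$. In that case the limit is

$$2\alpha S\ell(S)c^\gamma<\tfrac54\cdot\tfrac{19}9\cdot\tfrac38<1 .$$

Fixing ε small enough, we get $t_{n+2}\le\max(t_n,C)$ in both cases. This propagates $\xi_n\lesssim B$ up to $n=n_*$.

For later $n$, choose a constant $c_1\in(0,1)$ with $s_{n+2}\ge c_1s_n$. By (24), $\gamma<1$ and $\beta\gamma\le1$,

$$\xi_{n+2}\le C\bigl(\xi_n^{\gamma^2}+s_n^\gamma\xi_n^{\beta\gamma}\bigr)\le C'+\bigl(\tfrac{c_1}4+Cs_n^\gamma\bigr)\xi_n .$$

By (18), the last bracket is at most $c_1/2$ after a bounded number of steps, and during those steps $s_n\asymp1$. Induction gives

$$\xi_n\le C''(1+Bs_n) \tag{25}$$

for as long as the smallness hypothesis holds at the earlier indices. The constant $C''$ does not depend on $\Lambda_*$.

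In turn, (25) gives $\xi_n/\Lambda_n\lesssim1/\Lambda_n+B/\Lambda$. For large $\Lambda_*$ and $H_-$, this is at most ε whenever $n<n_1$. So the induction continues, and (25) holds for all $n\le n_1$. In particular $\xi_n=o(\Lambda)$.

For $n\in\{n_1-1,n_1\}$ we have $Bs_n=o(1)$, so $\xi_n\le2C''$. For large $\Lambda_*$, (21) then gives $f^j_{n_1-1}\asymp f_{n_1-1}$, and (22) gives $\xi^j_{n_1}\gtrsim1$. This proves (23).

**Step 2b: the case $\gamma=1$.** Now $\tau(s)=s$, $M=1$ and $\Lambda=H^{3/4}$. Take $\Lambda_*=1$ and put $D_n=\max(\xi_n,1/\xi_n)$. By (14),

$$\xi_{n+1}=\frac{r_n\xi_n+\Lambda_n}{1+\chi_n\Lambda_n\xi_n},\qquad r_n=\frac{p_n}{p_{n+1}}\asymp1,\qquad \chi_n=\frac{a_n}{a_n^1}=1+O(D_n/\Lambda).$$

We have $D_0\approx H^{1/4}$. While $\Lambda_n\ge H^{1/2}$ and $D_n\le2D_0$, the recursion gives

$$\xi_{n+1}=\xi_n^{-1}\bigl(1+O(D_0H^{-1/2})\bigr).$$

By (20), $D_n\le2D_0$ therefore holds up to and including the first index with $\Lambda_n<H^{1/2}$.

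From that index on, $\Lambda_n\lesssim H^{1/2}$ by (18). The quotient defining $\xi_{n+1}$ lies between $r_n/(\chi_n\Lambda_n)$ and $\Lambda_n$. Inductively, $D_{n+1}\lesssim\Lambda_n$ for as long as $\Lambda_n\ge1$. Since $\Lambda_{n_1-1}\asymp1$, this proves (23).

**Step 3: times $n\ge n_1$.** By (18) and (23),

$$q^j_{n_1}\asymp1/\Lambda,\qquad \sum_{n=n_1}^{P-1}a_n^{-\gamma}\lesssim1/\Lambda .$$

For $n_1\le n\le P-2$ we have $f_n\asymp a_n^{-\gamma}$ and $Q_{n+1}\le Q_n+f_n$. Hence $Q_n\lesssim1/\Lambda$ for $n_1\le n\le P-1$.

It follows that $s_n^j\lesssim1/a_n$, so $\sum_{n=n_1}^{P-2}\Lambda\tau(s_n^j)\lesssim1$. Since $q^j_{n+1}\ge q_n^j/(1+\Lambda\tau(s_n^j))$, we get $q^j_{P-1}\gtrsim1/\Lambda$. Together with (23), this proves the remaining assertions. ∎

### 5.4 Closing the orbit

Define new parameters, depending continuously on the old ones, by

$$\hat H=a_0,\qquad \hat\zeta_j=\Lambda q^j_{P-1},\qquad \hat\theta_{P-1}=1-Q_{-1}+f^M_{-1},\qquad \hat\eta_{P-1}=\frac{a_0^M}{a_0},$$

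$$\hat\theta_n=1-\frac{Q_{n+1}}{1+f_n},\qquad \hat\eta_n=\frac{a^M_{n+1}}{a_{n+1}}\qquad(0\le n\le P-2).$$

Project each onto its allowed interval. By Brouwer's theorem, the resulting self-map of the box has a fixed point.

The choice of $P$ and $H_+$ excludes $H=H_\pm$ at this fixed point, so $a_0=H$. Lemma 6, (19) and (21) then give $\hat\theta_n=1+o(1)$, $\hat\eta_n=1+o(1)$ and $\hat\zeta_j\asymp1$. For large $H_-$, none of the projections is active.

Consequently $q^j_{P-1}=q^j_{-1}$, so all the sequences extend $P$-periodically. The equations $\hat\theta_n=\theta_n$ and $\hat\eta_n=\eta_n$ turn the recursion of §5.2 into (15). For $n=P-1$ this uses $1-Q_{-1}+f^M_{-1}=1+f_{-1}-Q_0$.

We have constructed a positive periodic orbit of (2) on a directed cycle. It is nonconstant because $p_0/p_{P-1}\asymp H$. ∎

## References

1. T. Izgin, S. Kopecz, A. Meister, *On the stability of unconditionally positive and linear invariants preserving time integration schemes*, arXiv:2202.11649.
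2. H. Burchard, E. Deleersnijder, A. Meister, *A high-order conservative Patankar-type discretisation for stiff systems of production–destruction equations*, Appl. Numer. Math. 47 (2003), 1–30.
3. S. Kopecz, A. Meister, *On order conditions for modified Patankar–Runge–Kutta schemes*, arXiv:1702.04589.
4. T. Izgin, S. Kopecz, A. Meister, *On Lyapunov stability of positive and conservative time integrators and application to second order modified Patankar–Runge–Kutta schemes*, ESAIM: M2AN 56 (2022), 1053–1080.
5. J. Huang, T. Izgin, S. Kopecz, A. Meister, C.-W. Shu, *On the stability of strong-stability-preserving modified Patankar Runge–Kutta schemes*, arXiv:2205.01488.
6. T. Izgin, P. Öffner, *A study of the local dynamics of modified Patankar DeC and higher order modified Patankar–RK methods*, ESAIM: M2AN 57 (2023), 2319–2348.
7. T. Izgin, S. Kopecz, A. Martiradonna, A. Meister, *On the dynamics of first and second order GeCo and gBBKS schemes*, arXiv:2301.10658.
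8. T. Izgin, *A unifying theory for Runge–Kutta-like time integrators: convergence and stability*, arXiv:2402.13788.
9. D. Torlo, P. Öffner, H. Ranocha, *Issues with positivity-preserving Patankar-type schemes*, arXiv:2108.07347.
10. T. Izgin, S. Kopecz, A. Meister, A. Schilling, *On the non-global linear stability and spurious fixed points of MPRK schemes with negative RK parameters*, arXiv:2309.01562.
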